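\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\OK{\mathcal{O}_K}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\htt{\mathrm{ht}}
\newcommand\vol{\mathrm{vol}}

\title[Polynomials with small Galois group]{A short proof of the Lemke Oliver--Thorne bound on polynomials with small Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Almost all monic integer polynomials of degree $n$ and height at most $B$ have Galois group $S_n$. For a transitive group $G \subseteq S_n$, Lemke Oliver and Thorne converted any upper bound on the number of fields with Galois group $G$ into an upper bound on the number of such polynomials with Galois group $G$. They obtained an extra saving when $G$ is primitive.

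We give a short, self-contained proof of their theorem that treats all transitive groups at once and gives a stronger bound. We show that every number field of degree $n$ and absolute discriminant $D$ is cut out by $O_n(B (\log B)^{n-1} D^{-1/(2n-2)})$ of these polynomials. The idea is to use roots of similar size as digits, with one of them as the base.
\end{abstract}

\maketitle

\section{Introduction}

Let $n \geq 2$, let $G \subseteq S_n$ be transitive, and write $\htt(f)$ for the largest absolute value of a coefficient of $f \in \C[x]$. We are concerned with the counting function
\[
P_n(B;G) := \#\{ f \in \Z[x] \text{ monic of degree } n : \htt(f) \leq B,\ \mathrm{Gal}(f) \simeq G \}, \qquad B \geq 2.
\]
The isomorphism is one of permutation groups, so every $f$ counted here is irreducible. Hilbert's irreducibility theorem gives $P_n(B;G) = o(B^n)$ when $G \neq S_n$, and one would like to know how much smaller the count really is.

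Gallagher \cite{Gallagher} used the large sieve to obtain the exponent $n - \frac12 + \epsilon$ for all $G \neq S_n$, and Dietmann \cite{Dietmann} used resolvents to obtain $n - 1 + \frac{1}{[S_n:G]} + \epsilon$. Lemke Oliver and Thorne \cite{LOT} instead sorted the polynomials by the fields they cut out. Their work is an ingredient in Bhargava's proof \cite{Bhargava} of van der Waerden's conjectured exponent $n-1$. A recent preprint of Ben-Porath \cite{BenPorath} uses uniform Bombieri--Lang to reach the exponent $7$ for primitive groups other than $A_n$ and $S_n$.

The purpose of this note is to give a simpler proof of the theorem of Lemke Oliver and Thorne. The proof also lowers their exponents, as we first illustrate with their two unconditional examples.

\begin{theorem}\label{thm:cyclic}
For every prime $p \geq 3$, the cyclic group $C_p$ satisfies $P_p(B;C_p) \ll B^{2} (\log B)^{p-1}$.
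\end{theorem}

Let $P_n^{\mathrm{gal}}(B)$ count the monic irreducible $f \in \Z[x]$ of degree $n$ and height at most $B$ such that $\Q[x]/(f)$ is Galois over $\Q$.

\begin{theorem}\label{thm:galois}
For $n \geq 5$ and $\epsilon > 0$, we have $P_n^{\mathrm{gal}}(B) \ll B^{\frac34 n - \frac34 + \epsilon}$.
\end{theorem}

The corresponding exponents in \cite{LOT} are $3 - \frac2p$ and $\frac34 n + \frac14 + \epsilon$. Neither theorem sets a record, since Bhargava \cite{Bhargava} obtains $O(B^2)$ and $O(B^{3n/11 + 1.164})$ by deeper methods.

We keep the outer framework of \cite{LOT}: we bound the number of polynomials that cut out a given field, and then sum over fields. Write $D_K$ for the absolute value of the discriminant of a number field $K$. Let $\mathcal{F}_n(X;G)$ be the set of degree $n$ fields with $D_K \leq X$ whose normal closure has Galois group $G$, and let $N_n(X;G)$ be its cardinality.

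\begin{theorem}\label{thm:general}
Let $G \subseteq S_n$ be any transitive group. Suppose that $e > \frac{1}{n^2-n}$ and that $N_n(X;G) \ll_{G,e} X^e$ for all large $X$. Then
\begin{equation}\label{eq:LOT}
P_n(B;G) \ll_{G,e} B^{e(2n-2) + 1 - \frac2n} (\log B)^{n-1}.
\end{equation}
If moreover $e > \frac{1}{2n-2}$, then
\begin{equation}\label{eq:strong}
P_n(B;G) \ll_{G,e} B^{e(2n-2)} (\log B)^{n-1}.
\end{equation}
\end{theorem}

Under the same hypothesis, \cite[Theorem 1.3]{LOT} asserts \eqref{eq:LOT} for primitive $G$, and \eqref{eq:LOT} without the term $-\frac2n$ for all transitive $G$. Both assertions are thus contained in \eqref{eq:LOT}.

The proof in \cite{LOT} rounds algebraic integers to an auxiliary grid and applies Davenport's lemma to a region of bounded Mahler measure. For primitive groups it repeats this with a coarser grid, splits the region by the number of large coordinates, treats two exceptional pieces separately, and then inserts a lower bound for the size of a generator. None of these steps is needed here. We use division by $x - \alpha$ and one comparison of the volume of a box with the covolume of $\OK$. Subfields play no role, so there is only one case.

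Apart from \cite{LOT}, the closest work we know is that of O'Dorney \cite[Lemmas 4.8 and 4.9]{ODorney}, who counts polynomials, not necessarily monic, defining a given primitive field. He too works in dyadic boxes containing $1$ and a generator, and he counts their points by bounding a successive minimum from below. Our way of counting them is modelled on Castelnuovo's base-point-free pencil trick for curves \cite[Chapter III]{ACGH}; see Groenewegen \cite{Groenewegen} for a related transfer from curves to number fields. The two estimates that it combines are classical: Lemma \ref{lem:division} is a simple case of Gelfond's inequality, and the volume comparison is a crude form of Blichfeldt's bound for lattice points in a convex body. We prove both below.

\section{Counting the polynomials that cut out a given field}
\label{sec:multiplicity}

Fix a number field $K$ of degree $n \geq 2$ with $r_1$ real and $r_2$ complex places. Let $M_K(B)$ be the number of monic $f \in \Z[x]$ with $\htt(f) \leq B$ and $\Q[x]/(f) \simeq K$. Throughout this section, $\sigma$ runs over all $n$ embeddings $K \to \C$, and implied constants depend only on $n$. Our goal is the following estimate.

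\begin{theorem}\label{thm:multiplicity}
For $B \geq 2$,
\[
M_K(B) \ll \frac{B (\log B)^{r_1+r_2-1}}{D_K^{1/(2n-2)}}.
\]
Moreover, $M_K(B) = 0$ unless $D_K \ll B^{2n-2}$.
\end{theorem}

Here is the idea. The integers of $K$ whose conjugates are not much larger than those of a given generator $\alpha$ lie in a box. Volume controls the number of lattice points in a box once those points span the ambient space, but this box may be too small for that. We therefore use its points as digits in base $\alpha$. The numbers with $n-1$ digits have almost unique expansions, and they lie in a larger box that contains the basis $1, \alpha, \dots, \alpha^{n-1}$.

We start with the effect of removing a linear factor from a polynomial.

\begin{lemma}\label{lem:division}
If $g = (x-z)h \in \C[x]$ has degree at most $n$, then
\[
\max\{1,|z|\} \cdot \htt(h) \leq n \cdot \htt(g).
\]
\end{lemma}

\begin{proof}
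The coefficients satisfy $g_j = h_{j-1} - z h_j$, where $h_{-1} = h_n = 0$. For $0 \leq k \leq n-1$, telescoping gives
\[
h_k = \sum_{j=k+1}^{n} g_j z^{j-k-1}
\qquad \text{and, if } z \neq 0, \qquad
z h_k = - \sum_{j=0}^{k} g_j z^{j-k}.
\]
Each sum has at most $n$ terms. Use the first when $|z| \leq 1$ and the second when $|z| > 1$.
\end{proof}

For $\alpha \in \OK$ with $K = \Q(\alpha)$, put
\[
t_\sigma := \max\{1, |\sigma\alpha|\}, \qquad
m(\alpha) := \prod_\sigma t_\sigma, \qquad
A(\alpha) := \{ \beta \in \OK : |\sigma\beta| \leq 2 t_\sigma \text{ for all } \sigma \}.
\]
Thus $m(\alpha)$ is the Mahler measure of the minimal polynomial $f = \prod_\sigma (x - \sigma\alpha)$. Removing the $n$ factors of $f$ one at a time with Lemma \ref{lem:division}, we find that
\begin{equation}\label{eq:mahler}
m(\alpha) \leq n^n \, \htt(f).
\end{equation}

\begin{proposition}\label{prop:box}
If $\alpha \in \OK$ generates $K$, then $\#A(\alpha) \ll m(\alpha) D_K^{-1/(2n-2)}$.
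\end{proposition}

\begin{proof}
Consider the $(\#A(\alpha))^{n-1}$ polynomials
\[
g = \beta_0 + \beta_1 x + \dots + \beta_{n-2} x^{n-2}, \qquad \beta_j \in A(\alpha),
\]
and let $V \subseteq \OK$ be the set of their values $g(\alpha)$. It suffices to show that
\begin{equation}\label{eq:chain}
(\#A(\alpha))^{n-1} \ll \#V \ll m(\alpha)^{n-1} D_K^{-1/2}.
\end{equation}

For the first inequality, fix one of these polynomials $g$, and let $\tilde g$ be another with the same value at $\alpha$. Then $\tilde g - g = (x - \alpha) h$ for some $h \in \OK[x]$. For every $\sigma$ we have $\htt(\sigma \tilde g - \sigma g) \leq 4 t_\sigma$, so Lemma \ref{lem:division} with $z = \sigma\alpha$ gives $\htt(\sigma h) \leq 4n$. Each coefficient of $h$ is therefore an algebraic integer whose conjugates all have absolute value at most $4n$. It is then a root of a monic polynomial in $\Z[x]$ of degree $n$ and height at most $(4n+1)^n$. This leaves $O(1)$ choices for $h$, and hence for $\tilde g$, so each value in $V$ is taken $O(1)$ times.

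For the second inequality, view $\OK$ as a lattice of covolume $2^{-r_2} D_K^{1/2}$ in Minkowski space $K_\infty = \R^{r_1} \times \C^{r_2}$, and extend each $\sigma$ to $K_\infty$ by $\R$-linearity. The box
\[
R := \{ y \in K_\infty : |\sigma y| \leq t_\sigma^{\,n-1} \text{ for all } \sigma \}
\]
is a product of intervals and discs, of volume $2^{r_1} \pi^{r_2} m(\alpha)^{n-1}$, and the triangle inequality gives $V \subseteq 2nR$. The elements $1, \alpha, \dots, \alpha^{n-1}$ of $\OK$ lie in $R$ and form an $\R$-basis of $K_\infty$. Every coset of $\OK$ in $K_\infty$ therefore contains a point $y = \sum_{j=0}^{n-1} c_j \alpha^j$ with $0 \leq c_j < 1$, and this point lies in $nR$. The set $y + V$ lies in the same coset and in $3nR$. So $3nR$ meets every coset in at least $\#V$ points, and integrating over $K_\infty/\OK$ yields
\[
\#V \cdot 2^{-r_2} D_K^{1/2} \leq \vol(3nR) \ll m(\alpha)^{n-1}. \qedhere
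\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multiplicity}]
By \eqref{eq:mahler}, each polynomial counted by $M_K(B)$ is the minimal polynomial of a generator $\alpha \in \OK$ with $m(\alpha) \leq n^n B$. If such an $\alpha$ exists, then Proposition \ref{prop:box} and $\#A(\alpha) \geq 1$ give $D_K \ll B^{2n-2}$.

To count these $\alpha$, sort them by the vector of nonnegative integers $k_\sigma := \lfloor \log_2 t_\sigma \rfloor$. Put $s := \sum_\sigma k_\sigma$, so that $2^s \leq m(\alpha) < 2^{s+n}$. All generators with the same vector as $\alpha$ lie in $A(\alpha)$, so there are $O(2^s D_K^{-1/(2n-2)})$ of them. Complex conjugate embeddings have the same $k_\sigma$, so at most $(s+1)^{r_1+r_2-1}$ vectors have sum $s$. Hence
\[
M_K(B) \ll \sum_{0 \leq s \leq \log_2 (n^n B)} \frac{2^s (s+1)^{r_1+r_2-1}}{D_K^{1/(2n-2)}}
\ll \frac{B (\log B)^{r_1+r_2-1}}{D_K^{1/(2n-2)}}. \qedhere
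\]
\end{proof}

\section{Proof of Theorem \ref{thm:general}}

Since $N_n(X;G)$ is nondecreasing, we may assume that $N_n(X;G) \ll X^e$ for all $X \geq 1$. Let $\theta$ satisfy $0 < \theta \leq \frac{1}{2n-2}$ and $\theta < e$. By Theorem \ref{thm:multiplicity}, there is a constant $c = c(n) \geq 1$ such that every polynomial counted by $P_n(B;G)$ cuts out a field in $\mathcal{F}_n(cB^{2n-2};G)$. The same theorem gives $M_K(B) \ll B (\log B)^{n-1} D_K^{-\theta}$. Grouping together the fields with $2^j \leq D_K < 2^{j+1}$, we obtain
\[
P_n(B;G) \ll B (\log B)^{n-1} \sum_{1 \leq 2^j \leq c B^{2n-2}} 2^{j(e-\theta)}
\ll B^{(e-\theta)(2n-2) + 1} (\log B)^{n-1}.
\]
The choice $\theta = \frac{1}{n^2-n}$, which is permitted because $n \geq 2$, gives \eqref{eq:LOT}. When $e > \frac{1}{2n-2}$, the choice $\theta = \frac{1}{2n-2}$ gives \eqref{eq:strong}. \qed

\section{Examples and further consequences}

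For $G = C_p$, the results of M\"aki \cite{Maki} and Wright \cite{Wright} give $N_p(X;C_p) \ll X^{1/(p-1)}$, and \eqref{eq:strong} becomes Theorem \ref{thm:cyclic}. For $n \geq 5$, Ellenberg and Venkatesh \cite[Proposition 1.3]{EV} show that there are $O_{n,\epsilon}(X^{3/8+\epsilon})$ Galois fields of degree $n$ with $D_K \leq X$. Summing \eqref{eq:strong} over the regular subgroups of $S_n$ then gives Theorem \ref{thm:galois}.

The remaining example of \cite{LOT} also improves by a full power of $B$. Let $G$ be a nilpotent group of order $n$ acting regularly, and let $\ell$ be the least prime dividing $n$. Kl\"uners and Malle \cite{KM} show that $N_n(X;G) \ll X^e$ for every $e > \frac{\ell}{n(\ell-1)}$. Any such $e$ exceeds $\frac{1}{2n-2}$, so \eqref{eq:strong} yields the following.

\begin{theorem}
For such a group $G$ and every $\epsilon > 0$,
\[
P_n(B;G) \ll_{G,\epsilon} B^{\frac{2\ell}{\ell-1}\left(1 - \frac1n\right) + \epsilon}.
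\]
\end{theorem}

Finally, Theorem \ref{thm:multiplicity} contains the multiplicity bound \cite[Theorem 2.1]{LOT}. That bound has $\lambda$ in place of $D_K^{1/(2n-2)}$, where $\lambda$ is the least value of $\|\beta\| := \max_\sigma |\sigma\beta|$ on $\OK \setminus \Z$. For this norm, the first successive minimum of $\OK$ is $1$ and the others are at least $\lambda$. By Minkowski's second theorem their product is $O_n(D_K^{1/2})$. Hence $\lambda \ll_n D_K^{1/(2n-2)}$, and so $M_K(B) \ll_n B (\log B)^{r_1+r_2-1}/\lambda$.

\end{document}
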